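# Anomalous scaling of vortex drift at the onset of period doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the law by which a spiral wave starts to drift when the oscillations of a reaction-diffusion medium double their period. When the doubling mode travels toward the core and is damped by wave-front curvature, the speed grows as $(C-C_2)^\gamma$, with an exponent that we obtain in closed form from plane-wave data. The exponent is not universal. In an explicit model it takes every value above the normal-form value 1, including the 3/2 reported in simulations. The calculation also gives the velocity for any arrangement of synchronization defect lines, and the crossover to a linear law in finite domains.

---

Spiral waves organize the dynamics of many chemical and biological media, and the motion of their cores controls how a pattern evolves over long times. When the local oscillation doubles its period, a one-armed spiral can no longer rotate rigidly. An odd number of synchronization defect lines (SDL), on which the original period survives, must end at its core [1]. Such lines are seen in the Belousov-Zhabotinsky reaction [2]. Davidsen, Erichsen, Kapral and Chaté [3] discovered in simulations of the Rössler medium that they set the core in motion. The core travels at a fixed angle $\alpha$ to the SDL, with a speed $v\sim(C-C_2)^\gamma$, where $C_2$ is the doubling threshold of the control parameter $C$. Their fit gave $\gamma=1.5\pm0.02$.

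Sandstede and Scheel [4] explained the drift by a 2:1 resonance between the rotation and a mode at half the spiral frequency, and analyzed the role of the direction in which this mode is transported. For an isolated resonant eigenvalue, the speed is quadratic in an amplitude of order $(C-C_2)^{1/2}$, so that $\gamma=1$. Dodson and Sandstede [5] later traced the Rössler instability on a disc to its boundary. Reduced models describe the shape and number of the lines [6,7], and curvature is known to act on linear spiral modes as a long-range potential and to give them algebraic prefactors [8,9]. To our knowledge, however, no drift exponent other than 1 has been derived, and it is not known whether the measured value is universal.

In this Letter we calculate $\gamma$. The doubling mode saturates at a distance from the core that diverges at onset, and it is attenuated algebraically on its way inward. Together these effects produce an anomalous exponent. We first treat a spiral in the plane with any number of SDL, then finite domains, and finally a model in which $\gamma$ is explicit. The method is a matched asymptotic expansion. It determines the velocity of a steadily drifting spiral, but it is not a rigorous proof that this state exists or is stable.

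Our starting point is
$$
\partial_t\mathbf c=\mathbf R(\mathbf c;C)+D\nabla^2\mathbf c , \tag{1}
$$
with smooth kinetics and, as in Ref. [3], one diffusion coefficient for all species. Unequal coefficients are treated below. We write $\mathbf R_j$ for the $j$th derivative of $\mathbf R$ with respect to $\mathbf c$.

Period-1 (P1) plane waves have the form $\mathbf U(\psi)$, with $\psi=kx-\Omega(k)t$, and group velocity $c_g=d\Omega/dk$. A period-doubling perturbation $e^{\lambda t+\nu x}\mathbf W(\psi)$, with $\mathbf W(\psi+2\pi)=-\mathbf W(\psi)$, obeys
$$
\lambda\mathbf W=D(k\partial_\psi+\nu)^2\mathbf W+\Omega\mathbf W'+\mathbf R_1(\mathbf U)\mathbf W . \tag{2}
$$
The critical eigenvalue, $\lambda=\mu(k,C)-c_p\nu+O(\nu^2)$, defines the real growth rate $\mu$ and the transport velocity $c_p$ of the doubling mode. We write $\mu_k=\partial\mu/\partial k$.

Let $\mathbf c_*(r,\theta-\omega t)$ be the P1 spiral, with period $T=2\pi/\omega$. It selects a radial wave number $k$, of either sign, with $\Omega(k)=\omega$ and $c_g>0$. Plane-wave quantities are evaluated at this $k$. We assume the following at $C=C_2$.

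(i) The eigenvalue $\mu$ is simple and crosses zero with positive slope in $C$. The plane wave is otherwise stable.

(ii) The core is nondegenerate. The only $T$-periodic solutions of the linearized equation that grow at most weakly with $r$ are the three symmetry modes, which are simple. No exponentially localized solution changes sign after one period.

(iii) The doubling mode travels inward, $c_p=-u<0$. Shorter waves are more stable, $k\mu_k<0$. The coefficient $g$ in Eq. (9) is positive, so that the bifurcation is supercritical.

We seek a spiral that drifts steadily, carries straight SDL, and is period-2 (P2) far from the core. Our main result is that, for one SDL and $\mu\propto C-C_2\to0^+$,
$$
ve^{i\alpha}\simeq K(0)\,\varepsilon^2,\qquad
\varepsilon^2=\frac{\mu}{g\,\Gamma(1+2\sigma)}\left(\frac{2\mu}{u}\right)^{2\sigma}. \tag{3}
$$
The constant $K(0)$ is the core integral given in Eq. (16). Unless it vanishes, the angle tends to $\arg K(0)$ and
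$$
\boxed{\;\gamma=1+2\sigma,\qquad \sigma=\frac{Dk\,\mu_k}{c_g\,c_p}>0\;} \tag{4}
$$

We begin the derivation far from the core, at $r=O(1/\mu)$. The operator $\mathcal L=Dk^2\partial_\psi^2+\omega\partial_\psi+\mathbf R_1(\mathbf U)$ satisfies $\mathcal L\mathbf U'=0$ and $\mathcal L\mathbf W=\mu\mathbf W$. Let $\mathbf Z$ and $\mathbf W^\dagger$ be the corresponding adjoint eigenfunctions, with $\langle\mathbf Z,\mathbf U'\rangle=\langle\mathbf W^\dagger,\mathbf W\rangle=1$, where the brackets denote a scalar product averaged over $\psi$. Differentiating the plane-wave equation in $k$, and Eq. (2) in $\nu$ and $k$, gives
$$
\begin{aligned}
\mathcal L\mathbf U_k&=-2Dk\mathbf U''-c_g\mathbf U',\\
c_p&=-2Dk\langle\mathbf W^\dagger,\mathbf W'\rangle,\\
\mu_k&=\langle\mathbf W^\dagger,\,2Dk\mathbf W''+c_g\mathbf W'+\mathbf R_2[\mathbf U_k,\mathbf W]\rangle .
\end{aligned} \tag{5}
$$

Between the SDL we expand
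$$
\mathbf c=\mathbf U+a(r)\mathbf W+\mathbf U_2+\mathbf U_3+\dots,\qquad
\psi=\theta+\int^r(k+q)\,dr-\omega t .
$$
Here $a=O(\mu^{1/2})$, while $q(r)$, $1/r$ and radial derivatives at fixed $\psi$ are $O(\mu)$. The term $\mathbf U_2=O(\mu)$ is periodic in $\psi$, and $\mathbf U_3=O(\mu^{3/2})$ is antiperiodic. The angular part of the Laplacian is $O(\mu^2)$. We omit the drift and the frequency shift for now, and show below that both are $o(\mu)$. Orders $\mu$ and $\mu^{3/2}$ of Eq. (1) read
$$
-\mathcal L\mathbf U_2=2Dkq\,\mathbf U''+\frac{Dk}{r}\mathbf U'+\frac{a^2}{2}\mathbf R_2[\mathbf W,\mathbf W], \tag{6}
$$
$$
\begin{aligned}
-\mathcal L\mathbf U_3={}&\mu a\mathbf W+Dk\Big(2a_r+\frac ar\Big)\mathbf W'+2Dkqa\,\mathbf W''\\
&+a\,\mathbf R_2[\mathbf U_2,\mathbf W]+\frac{a^3}{6}\mathbf R_3[\mathbf W,\mathbf W,\mathbf W].
\end{aligned} \tag{7}
$$
Projecting Eq. (6) on $\mathbf Z$ yields
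$$
c_gq=\frac{Dk}{r}+ha^2,\qquad h=\tfrac12\langle\mathbf Z,\mathbf R_2[\mathbf W,\mathbf W]\rangle . \tag{8}
$$
Its solution is then $\mathbf U_2=q\mathbf U_k+a^2\mathbf P$, where $\mathcal L\mathbf P=h\mathbf U'-\frac12\mathbf R_2[\mathbf W,\mathbf W]$.

We insert this in Eq. (7) and project on $\mathbf W^\dagger$. By Eq. (5), the terms containing $q$ add up to $qa(\mu_k-c_g\langle\mathbf W^\dagger,\mathbf W'\rangle)$. By Eq. (8), the second part of this expression cancels the explicit $1/r$ term and leaves a cubic one. The result is $c_pa_r=(\mu+\mu_kq)a-g_0a^3$, with
$$
g_0=\big\langle\mathbf W^\dagger,\;h\mathbf W'-\mathbf R_2[\mathbf P,\mathbf W]-\tfrac16\mathbf R_3[\mathbf W,\mathbf W,\mathbf W]\big\rangle .
$$
Eliminating $q$, we obtain
$$
-u\,a_r=\Big(\mu-\frac{u\sigma}{r}\Big)a-ga^3,\qquad g=g_0-\frac{h\mu_k}{c_g}, \tag{9}
$$
with $\sigma$ as in Eq. (4). Thus curvature shortens the waves, and this lowers the local growth rate by $u\sigma/r$. The correction is comparable to $\mu$ on the scale $\ell=u/2\mu$, however small $\mu$ is.

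Equation (9) is linear in $a^{-2}$. With $\xi=r/\ell$,
$$
\frac{d}{d\xi}\big(\xi^{2\sigma}e^{-\xi}a^{-2}\big)=-\frac g\mu\,\xi^{2\sigma}e^{-\xi}. \tag{10}
$$
Only one solution approaches the P2 state $a^2=\mu/g$ at infinity:
$$
a^2=\frac\mu g\,\frac{\xi^{2\sigma}e^{-\xi}}{\int_\xi^\infty y^{2\sigma}e^{-y}\,dy}. \tag{11}
$$
For $r\ll\ell$ it reduces to $a=\pm\varepsilon r^\sigma$, with $\varepsilon$ given by Eq. (3).

The sign of $a$ changes at each SDL. Since $\mathbf W$ is antiperiodic and $\mathbf c$ is single valued, this sign obeys $s(\theta+2\pi)=-s(\theta)$, as in Ref. [7]. For an odd number $n$ of lines in the directions $\vartheta_1<\dots<\vartheta_n$,
$$
s=\sum_{m\in\mathbb Z+1/2}s_me^{im\theta},\qquad
s_m=\frac1{i\pi m}\sum_{j=1}^n(-1)^{j-1}e^{-im\vartheta_j}. \tag{12}
$$

Equation (9) fails within a distance of order $(D/\mu)^{1/2}$ of a line, where transverse diffusion competes with growth. The deficit of $a^2$ there changes $q$ by $O(\mu)$. Over the length $\ell$ this shifts the phase by $O(1)$, and so tilts the wave vector by $O(\mu^{1/2})$. At $r\sim\ell$ the disturbed region therefore subtends an angle $O(\mu^{1/2})$, and within it $a$ remains $O(\mu^{1/2})$. It changes each $s_m$ by $O(\mu^{1/2})$. The internal structure of the lines is thus not needed at leading order.

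We next solve the core problem, $r\ll\ell$. We work in a frame moving with the drift velocity $\mathbf V$ and rescale time to absorb a frequency shift $\delta\omega$. We set $\mathbf c=\mathbf c_*+\varepsilon\mathbf c_1+\varepsilon^2\mathbf c_2+\dots$ and $\mathcal M=\partial_t-D\nabla^2-\mathbf R_1(\mathbf c_*)$. To leading order all coefficients can be taken at $C_2$. The field $\mathbf c_1$ must solve $\mathcal M\mathbf c_1=0$, change sign after one period, and match $r^\sigma s(\theta)\mathbf W$ at large $r$.

Two results of Sandstede and Scheel [9] for spirals with $c_g>0$ are needed here. The first concerns the eigenvalue problem in the corotating frame, in a weighted space that admits growth up to $e^{\eta r}$. It is Fredholm at a given $\lambda$ if no spatial exponent $\nu$ of the plane wave has $\mathrm{Re}\,\nu=\eta$. Its index is the net number of exponents that cross this line from right to left as $\lambda$ is brought in from $+\infty$. The second result is that the adjoint eigenfunctions of the three symmetry modes decay exponentially.

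By rotational symmetry, $\mathbf c_1$ splits into components $\boldsymbol\Phi_m=e^{im\theta}\mathbf w_m(r,\theta-\omega t)$, with $m$ half-integer and $\mathbf w_m$ antiperiodic in its second argument. In the corotating frame, $\boldsymbol\Phi_m$ has eigenvalue $im\omega$. By (i), the only critical spatial exponent near this value is $\nu\simeq(\lambda-im\omega)/u$, which reaches zero from the right. The index is therefore 0 for small $\eta<0$ and 1 for small $\eta>0$, so a solution of weak growth exists. By (ii) it must contain the critical far-field mode. It is unique up to a factor, since two independent solutions could be combined into a localized one.

Its behavior at large $r$ follows from the linear part of Eq. (9) at $\mu=0$. Keeping the terms of order $r^{-2}$, which include $Dr^{-2}(\partial_\psi+\partial_\theta)^2$, we have
$$
-ua_r=-\frac{u\sigma}{r}a+\frac1{r^2}\Big(Da_{\theta\theta}+\frac uk a_\theta+e_0a\Big),
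$$
where the value of the constant $e_0$ is immaterial. We can thus normalize
$$
\boldsymbol\Phi_m\simeq r^\sigma\exp\Big[im\Big(\theta+\frac1{kr}\Big)-\frac{Dm^2-e_0}{ur}\Big]\mathbf W . \tag{13}
$$
The new terms leave the power $r^\sigma$ unchanged. They smooth the steps of $s$ over an angle of order $(D/ur)^{1/2}$, which keeps high harmonics away from the core. Matching now gives $\mathbf c_1=\sum_ms_m\boldsymbol\Phi_m$.

At second order,
$$
\mathcal M\mathbf c_2=\varepsilon^{-2}\Big(\mathbf V\cdot\nabla\mathbf c_*-\frac{\delta\omega}{\omega}\partial_t\mathbf c_*\Big)+\tfrac12\mathbf R_2[\mathbf c_1,\mathbf c_1]. \tag{14}
$$
The right side is $T$-periodic and must be orthogonal to the adjoint symmetry modes, also called response functions [10]. Let $\mathbf Y_x$ and $\mathbf Y_y$ be those dual to $\partial_x\mathbf c_*$ and $\partial_y\mathbf c_*$ under the bilinear pairing $\langle\!\langle\cdot,\cdot\rangle\!\rangle$, which integrates over the plane and averages over time. With $V=V_x+iV_y$ and $\mathbf Y=\mathbf Y_x+i\mathbf Y_y$,
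$$
V=-\tfrac12\varepsilon^2\langle\!\langle\mathbf Y,\mathbf R_2[\mathbf c_1,\mathbf c_1]\rangle\!\rangle . \tag{15}
$$
The integral converges, because $\mathbf Y$ decays exponentially and $\mathbf c_1$ grows algebraically. The third response function gives $\delta\omega=O(\varepsilon^2)$.

Rotational symmetry implies $\mathbf Y=e^{i\theta}\mathbf y(r,\theta-\omega t)$. Only pairs $\boldsymbol\Phi_m,\boldsymbol\Phi_{m'}$ with $m+m'=-1$ therefore survive the angular integration. Putting $m=p-\frac12$ and using Eq. (12), we find
$$
\begin{aligned}
V&=\varepsilon^2\sum_{j,l=1}^n(-1)^{j+l}e^{i(\vartheta_j+\vartheta_l)/2}K(\vartheta_j-\vartheta_l),\\
K(\chi)&=-\sum_{p\in\mathbb Z}\frac{\langle\!\langle\mathbf Y,\mathbf R_2[\boldsymbol\Phi_{p-1/2},\boldsymbol\Phi_{-p-1/2}]\rangle\!\rangle}{2\pi^2(p^2-1/4)}\cos p\chi .
\end{aligned} \tag{16}
$$
For $n=1$ this is Eq. (3). For $n>1$ the lines contribute in pairs, through a single function $K$ and with the same exponent. Three lines at $120^\circ$ give $V=0$, since $m+m'$ is then a multiple of 3.

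It remains to justify the omission of $\mathbf V$ and $\delta\omega$ in the far field. They add $\delta\omega+k\mathbf V\cdot\hat{\mathbf r}$ to the right side of Eq. (8), and hence replace $\mu$ by $\mu+O(\varepsilon^2)$ on each ray. Equation (11) then gives $\varepsilon^2=O[(\mu+\varepsilon^2)^{1+2\sigma}]$. For small $\varepsilon$ and $\sigma>0$ this forces $\varepsilon^2\ll\mu$, and the relative correction to Eq. (3) is $O(\mu^{2\sigma})$. This completes the derivation. For $\sigma\le0$ the feedback is not negligible and Eq. (3) does not apply.

The same steps work when $D$ is a matrix. Put $d_\perp=\langle\mathbf Z,D\mathbf U'\rangle$. The curvature term in Eq. (8) becomes $kd_\perp/r$, and $\mathbf U_2$ gains a term $\mathbf H/r$ with $\mathcal L\mathbf H=k(d_\perp-D)\mathbf U'$. Projection of Eq. (7) again gives Eq. (9), now with
$$
c_p\sigma=\frac{kd_\perp\mu_k}{c_g}+\big\langle\mathbf W^\dagger,\;k(D-d_\perp)\mathbf W'+\mathbf R_2[\mathbf H,\mathbf W]\big\rangle . \tag{17}
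$$
Equations (3) and (16) hold provided that this $\sigma$ and the transverse diffusivities $d_\perp$ and $\langle\mathbf W^\dagger,D\mathbf W\rangle$ are positive.

We now place the spiral at the center of a large disc of diameter $L$. Since the doubling mode travels inward, the boundary layer supplies the initial value $a_b$ for Eq. (9). Integrating Eq. (10) inward from $X=L/2\ell$ gives
$$
\varepsilon^2=\frac{\mu}{g\,\ell^{2\sigma}}\left[\int_0^Xy^{2\sigma}e^{-y}dy+\frac{\mu}{ga_b^2}X^{2\sigma}e^{-X}\right]^{-1}, \tag{18}
$$
and Eq. (16) is unchanged.

Suppose that a boundary mode bifurcates supercritically at $C_b$, so that $a_b^2\propto C-C_b$. Close enough to $C_b$ the second term dominates and $v\propto C-C_b$. This is the linear law of an isolated resonant eigenvalue. For $X\gg1$, however, that term matters only while $a_b$ is exponentially small, and otherwise Eq. (3) is recovered. The limits of large size and small distance from threshold do not commute.

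A boundary can thus trigger the instability, as found in Ref. [5], while the speed is independent of $L$, as found in Ref. [3]. For the same reason, spirals whose domains are much larger than $\ell$ each obey Eq. (16) separately.

To show that conditions (i)–(iii) can be met, and that $\gamma$ really varies, we introduce two complex concentrations obeying
$$
\begin{aligned}
\partial_tz&=D\nabla^2z+(1-|z|^2)z-i\Theta z+fw^2,\\
\partial_tw&=D\nabla^2w-(\Lambda+|w|^2)w-i(\tfrac12\Theta-1)w+Cz\bar w .
\end{aligned} \tag{19}
$$
Here $\Theta=\omega_0+\beta|z|^2$ with $\omega_0>0$, and $f$ and $\Lambda$ are smooth functions of $|z|^2$. At $w=0$ this is the complex Ginzburg-Landau equation. For small $\beta>0$ it has a stable spiral $z=\rho(r)e^{i\phi}$, whose amplitude rises monotonically to $\rho_\infty=(1-Dk^2)^{1/2}$ [11]. We take these properties, including the nondegeneracy of the symmetry modes, as known. Since $c_g=-2\beta Dk>0$, we have $k<0$. We choose
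$$
\Lambda=\tfrac14(3+|z|^2)+\Lambda_1d+\Lambda_2d^2,\qquad d=\rho_\infty^2-|z|^2,
$$
and let the complex function $f$ vanish near $d=0$.

The field $w$ oscillates at half the frequency of $z$. Writing $w=e^{i\phi/2}\zeta$ and using the equation for $\phi$, we obtain the exact linearization
$$
\partial_t\zeta=D\nabla^2\zeta+iD\nabla\phi\cdot\nabla\zeta+C\rho\bar\zeta
-\Big[\Lambda+\frac D4|\nabla\phi|^2-i+\frac{iD}{\rho}\nabla\phi\cdot\nabla\rho\Big]\zeta . \tag{20}
$$
On a plane wave this is a real $2\times2$ system with constant coefficients, whose larger eigenvalue is
$$
\lambda=D\nu^2-1-\Lambda_1d-\Lambda_2d^2+\sqrt{C^2(1-Dk^2)-(1+Dk\nu)^2}.
$$
At the selected wave number, $d=0$ and $\partial d/\partial k=2Dk$. Hence $C_2^2=2/\rho_\infty^2$, $c_p=Dk<0$ and $\mu_k=-Dk(C_2^2+2\Lambda_1)$. With $|w|=|a|$ we also have $h=0$ and $g=1$. Equation (4) becomes
$$
\gamma=1+\frac{C_2^2+2\Lambda_1}{\beta}. \tag{21}
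$$
As $\Lambda_1$ increases from $-C_2^2/2$, the exponent passes through every value above 1, while the P1 spiral and the threshold stay the same.

We still have to exclude other critical or unstable modes of $w$. Put $\zeta=ae^{i\pi/8}+be^{3i\pi/8}$ with $a$ and $b$ real. At $C=C_2$ and large $r$, Eq. (20) becomes
$$
\begin{aligned}
\partial_ta&=D\nabla^2a-D\nabla\phi\cdot\nabla(a+\sqrt2\,b)-(u\sigma/r+\Lambda_2d^2)a+O(r^{-2})a+O(r^{-1})b,\\
\partial_tb&=D\nabla^2b+D\nabla\phi\cdot\nabla(\sqrt2\,a+b)-(2+\Lambda_2d^2)b+O(r^{-1})a+O(r^{-1})b .
\end{aligned}
$$
We multiply by $a$ and $b$, add, and integrate by parts. We then use $D\nabla^2\phi\simeq-u/r$ and $2\sqrt2\,|b\,\nabla\phi\cdot\nabla a|\le|\nabla a|^2+2|\nabla\phi|^2b^2$. The integrand of $\frac{d}{dt}\int\frac12(a^2+b^2)$ is at most
$$
-\Big(\sigma+\frac12\Big)\frac ur a^2-2\rho_\infty^2b^2-\Lambda_2d^2(a^2+b^2)+O\Big(\frac{a^2}{r^2}+\frac{|ab|+b^2}{r}\Big).
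$$
This is negative beyond a radius $r_0$ that does not depend on $\Lambda_2\ge0$.

Near the origin, where $\phi$ is singular, we use $|w|^2$ in place of $a^2+b^2$, interpolating smoothly between the two forms. For $r\le r_0$, all terms other than the dissipative gradient term and the $\Lambda_2$ term are bounded by a constant times $|w||\nabla w|+|w|^2$. Because $d>0$ there, those two terms absorb them once $\Lambda_2$ is large. The norm of every localized solution then decreases strictly, so none is neutral or growing. For a plane wave the same estimate, without the $1/r$ terms, shows that all sidebands decay. Conditions (i)–(iii) therefore hold.

Finally, $K(0)$ need not vanish. The function $f$ affects neither $\mathbf Y$ nor $\mathbf c_1$. With $\zeta$ now denoting the field $\mathbf c_1$ for one SDL, Eq. (15) takes the form
$$
V=\varepsilon^2\int_0^\infty r\,dr\int_0^{2\pi}d\theta\;e^{i\theta}\big[y_+(r)f\zeta^2+y_-(r)\bar f\bar\zeta^2\big].
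$$
The radial response functions $y_\pm$ are a nontrivial solution of linear ordinary differential equations, so they cannot both vanish on an interval. By Eq. (13), $r^{-2\sigma}\zeta^2$ is constant at large $r$ up to $O(1/r)$, except for a dip of angular width $\sim r^{-1/2}$ at the SDL. Both angular integrals are thus nonzero at large $r$. Since $\rho$ is monotonic, $f$ can be concentrated on a thin annulus there, and a suitable choice of its phase gives $K(0)\ne0$. Replacing $f$ by $-f$ reverses the drift, so the limiting angle is not universal either.

For the Rössler medium we have not evaluated $\sigma$ or $K$, and we do not claim to have reproduced the values $\gamma=1.5$ and $\alpha\to180^\circ$ of Ref. [3]. The known facts are consistent with condition (iii). The uniform oscillation doubles at $C\approx2.83$ and the spiral at $C\approx3.03$, which suggests $k\mu_k<0$. An instability that starts at the boundary [5] and fills the disc suggests inward transport. If the fitted exponent is the asymptotic one, Eq. (4) requires $Dk\mu_k/(c_gc_p)=0.25\pm0.01$, which a one-dimensional computation can test.

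The theory can also be tested where the kinetics are unknown, for instance in the Belousov-Zhabotinsky reaction. Between the core and $\ell$, the amplitude of the signal at half the spiral frequency should grow as $r^{(\gamma-1)/2}$. At a fixed point near the core it should scale as $(C-C_2)^{\gamma/2}$, while far away it keeps the usual square-root law. Either of the first two measurements then predicts the exponent of the drift.
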